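\documentclass[11pt,a4paper]{article}

\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}

\begin{document}
\title{Normalized solutions for Schr\"odinger systems with mixed growth:
a proof by iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bartsch and Jeanjean on positive solutions
with prescribed $L^2$-norms of two coupled nonlinear Schr\"odinger equations in
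$\R^N$, $2\le N\le4$. One self-interaction is $L^2$-subcritical, while the other
one and the coupling are $L^2$-supercritical. The solution is a fixed point of an
energy decreasing map defined by convex minimization, and it is found using the
connectedness of an interval. No minimax principle and no existence or uniqueness
result for the scalar equations is needed. The proof also shows that the
restriction on the masses in the original theorem can be dropped.
\end{abstract}

\section{Introduction}\label{sec:intro}

This note is concerned with positive solutions $u_1,u_2\in H^1(\R^N)$ of the
elliptic system
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
-\De u_1 &= \la_1u_1+\mu_1u_1^{p_1-1}+\be r_1u_1^{r_1-1}u_2^{r_2},\\
-\De u_2 &= \la_2u_2+\mu_2u_2^{p_2-1}+\be r_2u_1^{r_1}u_2^{r_2-1},
\end{aligned}
\right.
\end{equation}
which have given masses
\begin{equation}\label{eq:mass}
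\int_{\R^N}u_1^2=a_1,\qquad \int_{\R^N}u_2^2=a_2.
\end{equation}
The frequencies $\la_1,\la_2$ are among the unknowns. Such solutions describe
standing waves in mean field models of two-component quantum gases, where the
mass of each component is a conserved quantity. The energy of the system is
\[
J(u_1,u_2)=\int_{\R^N}\Big(\frac12|\nabla u_1|^2+\frac12|\nabla u_2|^2
 -\frac{\mu_1}{p_1}|u_1|^{p_1}-\frac{\mu_2}{p_2}|u_2|^{p_2}
 -\be|u_1|^{r_1}|u_2|^{r_2}\Big).
\]

For a single equation with exponent $p$, the energy at fixed mass is coercive if
$p<2+\frac4N$ and unbounded from below if $p>2+\frac4N$. The standard method in
the second case is due to Jeanjean \cite{Je}. One applies a mountain pass argument
to a functional with an extra dilation variable, and obtains a Palais-Smale
sequence which almost satisfies the Pohozaev identity and is therefore bounded.

Bartsch and Jeanjean \cite{BaJe} carried this method over to
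\eqref{eq:system}, \eqref{eq:mass}. Their main theorem
\cite[Theorem~2.2]{BaJe} treats the mixed case $p_1<2+\frac4N<p_2,\,r_1+r_2$ under
a condition on $a_1,a_2$. Other ranges of exponents have been studied since. We
mention \cite{BaJeSo,BaZhZo,JeZhZh} for purely supercritical systems, and
\cite{GoJe,GuHeShZh} for systems in which $p_1$ and $p_2$ lie on one side of
$2+\frac4N$ and $r_1+r_2$ on the other. We know of no other proof of
\cite[Theorem~2.2]{BaJe}, and of no earlier version of it that covers all masses.

Our aim is to prove this theorem by a more elementary argument, which works for all
masses. Section~\ref{sec:results} contains the statement and an outline of the
proof. In Section~\ref{sec:pre} we construct a map whose fixed points solve the
problem, and in Section~\ref{sec:proof} we find a fixed point with two nonzero
components.

\section{Statement of Results}\label{sec:results}

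Let $H=H^1_{rad}(\R^N)$, $E=H\times H$ and $S(a)=\{w\in H:|w|_2^2=a\}$, where
$|\cdot|_q$ is the norm of $L^q(\R^N)$. We put $2^*=\frac{2N}{N-2}$ for $N\ge3$
and $2^*=\infty$ for $N=2$. The constants $\be,\mu_1,\mu_2,r_1,r_2$ are positive,
and the hypotheses on the exponents are those of \cite{BaJe}:
\begin{itemize}
\item[(H1)] $2<p_1<2+\frac4N<p_2<2^*$.
\item[(H2)] $2+\frac4N<r_1+r_2<2^*$ and $r_2>2$.
\end{itemize}

\begin{thm}\label{th:main}
Let $2\le N\le4$ and let (H1), (H2) hold. For all $a_1,a_2>0$ there are
$\la_1,\la_2<0$ and $(u_1,u_2)\in E$ with $u_1>0$, $u_2>0$ which solve
\eqref{eq:system}, \eqref{eq:mass}.
\end{thm}

In \cite[Theorem~2.2]{BaJe} this conclusion is obtained under the additional
assumption
\begin{equation}\label{eq:level}
m_{p_1}^{\mu_1}(a_1)+m_{p_2}^{\mu_2}(a_2)<0,
\end{equation}
where $m_{p_i}^{\mu_i}(a_i)$ is the ground state energy of the $i$-th equation with
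$\be=0$ and mass $a_i$. Thus Theorem~\ref{th:main} contains that result and
\cite[Corollary~2.3]{BaJe}. Every $r_1>0$ is allowed, although $J$ is not
differentiable on $E$ when $r_1\le1$.

The proof starts from the observation that each of the three nonlinear terms in $J$
is a convex power of a concave function of $(u_1,u_2)$. For the coupling term this
function is a weighted geometric mean. Replacing the powers by their tangents at a
point $u$, we get a convex functional. Its minimizer $\Phi(u)$ depends continuously
on $u$ and has no more energy than $u$. We iterate $\Phi$, inserting a dilation
whenever the kinetic energy is large. At one end of an explicit curve of starting
points the orbits are trapped near $\{u_2=0\}$. At the other end the energy is too
low for them ever to enter the trap. Both conditions are open, so some orbit
satisfies neither, and this orbit accumulates at a solution. The argument replaces
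the minimax class, Ekeland's principle, the auxiliary functional, the analysis of
Palais-Smale sequences and the uniqueness theorem for scalar ground states, which
are all used in \cite{BaJe}.

Several ingredients have been used before. Minimizing a convex majorant is the basic
step of d.c.\ programming and of the concave-convex procedure \cite{PhLe,YuRa}.
Following an orbit on the boundary of a basin of attraction is a familiar way of
finding saddle points; Barutello and Terracini \cite{BaTe} prove the mountain pass
theorem in this manner, using the gradient flow. Working on $L^2$-balls instead of
spheres comes from \cite{BiMe,MeSc}, see also \cite{JeZhZh}, and the Liouville
argument for the sign of the multipliers from \cite{Ik}. The estimate of the
coupling term, the curve of starting points and the energy comparison which excludes
$u_1=0$ are adapted from \cite[Section~5]{BaJe}. All of these steps are proved
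below in the form in which we need them.

\section{Preliminary results}\label{sec:pre}

We use the Gagliardo-Nirenberg inequality
$|w|_q\le C|\nabla w|_2^{\sigma}|w|_2^{1-\sigma}$, $\sigma=N(\frac12-\frac1q)$, and
the compactness of the embedding $H\subset L^q(\R^N)$ \cite{St}, both for $2<q<2^*$.
We also quote three textbook facts.
\begin{itemize}
\item[(F1)] \emph{Multiplier rule} \cite[Section~8.3]{Lu}. Let $F,g$ be convex real
functions on a convex set $K$, with $\inf_Kg<0$. If $w$ minimizes $F$ on
$\{g\le0\}$, then $w$ minimizes $F+\kappa g$ on $K$ for some $\kappa\ge0$ with
$\kappa g(w)=0$.
\item[(F2)] \emph{Strong maximum principle} \cite[Theorem~8.18]{GiTr}. If
$0\le w\in H^1(\R^N)$, $w\ne0$, and $-\De w+\kappa w\ge0$ weakly for some
$\kappa\ge0$, then $w$ has a positive essential infimum on every ball.
\item[(F3)] \emph{Pohozaev identity} \cite[Section~8.1]{Ca}. If $w\in H^1(\R^N)$
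solves $-\De w=\la w+\mu|w|^{p-2}w$ with $\la<0<\mu$ and $2<p<2^*$, then
$|\nabla w|_2^2=\frac{N(p-2)}{2p}\mu|w|_p^p$.
\end{itemize}

From now on the hypotheses of Theorem~\ref{th:main} are in force. We work on the
convex and weakly closed set
\[
D=\{u=(u_1,u_2)\in E:\ u_i\ge0,\ |u_i|_2^2\le a_i\ \text{ for }i=1,2\}.
\]
Let $T(u)=\frac12|\nabla u_1|_2^2+\frac12|\nabla u_2|_2^2$. We give $D$ the metric
$T(u-v)^{1/2}$, and $u^n\to u$ refers to this metric. Bounded subsets of $D$ are
bounded in $E$, so $u^n\to u$ implies $u^n\weakto u$ in $E$.

Put $p_3=r_1+r_2$, $\mu_3=\be p_3$, $\theta=r_1/p_3$, and define
\[
h_1(u)=u_1,\qquad h_2(u)=u_2,\qquad h_3(u)=u_1^{\theta}u_2^{1-\theta}.
\]
These functions are concave and homogeneous of degree one on $[0,\infty)^2$. On $D$
we have
\[
J=T-G_1-P,\qquad\text{where}\quad
G_j(u)=\frac{\mu_j}{p_j}\int_{\R^N}h_j(u)^{p_j},\quad P=G_2+G_3.
\]
The exponents $\al_j=\frac N2(p_j-2)$ satisfy
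\[
0<\al_1<2<\al:=\min\{\al_2,\al_3\}\qquad\text{and}\qquad\al_j<p_j.
\]
For $t\ge0$ let $(t*w)(x)=t^{N/2}w(tx)$, with $0*w=0$. Acting on both components,
this defines a continuous map $[0,\infty)\times D\to D$, and
\begin{equation}\label{eq:scaling}
T(t*u)=t^2T(u),\qquad G_j(t*u)=t^{\al_j}G_j(u).
\end{equation}

\begin{lem}\label{lem:est}
\begin{itemize}
\item[a)] $G_j\le CT^{\al_j/2}$ on $D$. If $u^n\in D$ and $u^n\weakto u$, then
$h_j(u^n)\to h_j(u)$ in $L^{p_j}(\R^N)$. In particular $J$ and $P$ are continuous
on $D$.
\item[b)] There is $\ga>2$ such that on each bounded subset of $D$ an estimate
$P(u)\le C|\nabla u_2|_2^\ga$ holds.
\end{itemize}
\end{lem}

\begin{proof}
Since $h_j$ is continuous and $0\le h_j(u)\le u_1+u_2$, part a) follows from the
Gagliardo-Nirenberg inequality and the compact embedding.

For b) choose $\de_2$ with $\max\{2,\al_3-r_1\}<\de_2<\min\{\al_3,r_2\}$. This is
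possible because $2<\al_3<r_1+r_2$ and $r_2>2$. With $\de_1=\al_3-\de_2$ we have
$0<\de_i<r_i$ for $i=1,2$. Hence the numbers $s_i$ defined by
$\frac{r_i}{s_i}=\frac{r_i}2-\frac{\de_i}N$ lie in $(2,2^*)$, and
$\frac{r_1}{s_1}+\frac{r_2}{s_2}=1$. The H\"older and Gagliardo-Nirenberg
inequalities give
\[
G_3(u)\le\be|u_1|_{s_1}^{r_1}|u_2|_{s_2}^{r_2}
 \le C|\nabla u_1|_2^{\de_1}|\nabla u_2|_2^{\de_2},\qquad
G_2(u)\le C|\nabla u_2|_2^{\al_2}.
\]
Take $\ga=\min\{\de_2,\al_2\}$.
\end{proof}

For $u,v\in D$ we set
\[
M_u(v)=T(v)-L_u(v),\qquad
L_u(v)=\sum_{j=1}^3\mu_j\int_{\R^N}h_j(u)^{p_j-1}h_j(v).
\]

\begin{lem}\label{lem:Phi}
For each $u\in D$ the functional $M_u$ has a unique minimizer $\Phi(u)$ on $D$. The
map $\Phi$ takes bounded sets to bounded sets, $u^n\weakto u$ implies
$\Phi(u^n)\to\Phi(u)$, and
\begin{equation}\label{eq:descent}
J(\Phi(u))\le J(u)-T(u-\Phi(u)).
\end{equation}
\end{lem}

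\begin{proof}
By H\"older's inequality, Lemma~\ref{lem:est}~a) and $\al_j<p_j$, the functional
$L_u$ is sequentially weakly continuous, and $L_u(v)\le C(1+T(v)^{1/2})$ uniformly
for $u$ in a bounded set. So a minimizer $\Phi(u)$ exists. Since
$M_u(\Phi(u))\le M_u(0)=0$, it stays bounded when $u$ does. As $L_u$ is concave and
$T$ is quadratic,
\[
M_u((1-s)w+sv)\le(1-s)M_u(w)+sM_u(v)-s(1-s)T(v-w)\qquad\text{for }0<s<1.
\]
For $w=\Phi(u)$ the left side is at least $M_u(w)$. Letting $s\to0$ we get
\begin{equation}\label{eq:convex}
T(v-\Phi(u))\le M_u(v)-M_u(\Phi(u))\qquad\text{for all }v\in D,
\end{equation}
which includes uniqueness. If $u^n\weakto u$, then $M_{u^n}\to M_u$ uniformly on
bounded sets, again by H\"older's inequality and Lemma~\ref{lem:est}~a). Therefore
$M_u(\Phi(u^n))\to\min_DM_u$, and \eqref{eq:convex} gives $\Phi(u^n)\to\Phi(u)$.

Finally, the inequality $\frac1py^p-\frac1px^p\ge x^{p-1}(y-x)$ for $x,y\ge0$, $p>1$
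shows that $J(v)-J(u)\le M_u(v)-M_u(u)$. For $v=\Phi(u)$ the right side is at most
$-T(u-\Phi(u))$ by \eqref{eq:convex}.
\end{proof}

\begin{lem}\label{lem:fixed}
Suppose that $\Phi(u)=u$ and $u_i\ne0$, where $i\in\{1,2\}$. Then $u_i>0$,
$|u_i|_2^2=a_i$, and the $i$-th equation of \eqref{eq:system} holds in the sense of
distributions with some $\la_i<0$.
\end{lem}

\begin{proof}
We take $i=1$; the argument for $i=2$ is the same. Apply (F1) to $M_u(\,\cdot\,,u_2)$
on $K=\{w\in H:w\ge0\}$ with $g(w)=\frac12(|w|_2^2-a_1)$. This yields $\kappa\ge0$
such that $\kappa(|u_1|_2^2-a_1)=0$ and $u_1$ minimizes
\begin{equation}\label{eq:partial}
w\mapsto\frac12\int_{\R^N}\big(|\nabla w|^2+\kappa w^2\big)
 -\mu_1\int_{\R^N}u_1^{p_1-1}w
 -\mu_3\int_{\R^N}h_3(u)^{p_3-1}u_2^{1-\theta}w^\theta
\end{equation}
on $K$. The last integral is nondecreasing in $w$. Comparing $u_1$ with
$u_1+s\varphi$ and letting $s\to0^+$, we therefore obtain
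\begin{equation}\label{eq:super}
\int_{\R^N}\big(\nabla u_1\cdot\nabla\varphi+\kappa u_1\varphi\big)
 \ge\mu_1\int_{\R^N}u_1^{p_1-1}\varphi
 \qquad\text{for }0\le\varphi\in C_c^\infty(\R^N).
\end{equation}
Here and below it suffices to consider radial $\varphi$, since one can average over
rotations.

Suppose $\kappa=0$. Take $\varphi(x)=\psi(x/\rho)$, where
$0\le\psi\in C_c^\infty(\R^N)$ equals $1$ on the unit ball. Since $N\le4$,
\[
\mu_1\int_{|x|<\rho}u_1^{p_1-1}\le-\int_{\R^N}u_1\De\varphi
 \le C\rho^{\frac N2-2}\Big(\int_{|x|>\rho}u_1^2\Big)^{1/2}\to0
 \qquad\text{as }\rho\to\infty,
\]
contrary to $u_1\ne0$. Hence $\kappa>0$ and $|u_1|_2^2=a_1$.

By \eqref{eq:super} and (F2), $u_1$ is bounded away from $0$ on every ball. So for
any radial $\varphi\in C_c^\infty(\R^N)$ and small $|s|$ we have $u_1+s\varphi\in K$,
and we may differentiate \eqref{eq:partial} under the integral sign at $s=0$. As
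$\mu_3\theta=\be r_1$, the result is the first equation of \eqref{eq:system} with
$\la_1=-\kappa$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

We define
\[
m=\inf_{w\in S(a_2)}\ \sup_{t\ge0}J(0,t*w),\qquad X=\{u\in D:J(u)<m\}.
\]
Note that $0\le m<\infty$ because $\al_2>2$. Since $G_1\le CT^{\al_1/2}$ with
$\al_1<2$, there is $R>0$ such that $(1-\frac2\al)T(u)-G_1(u)\ge m+1$ for all
$u\in D$ with $T(u)\ge R$. In view of $P=T-G_1-J$ this gives
\begin{equation}\label{eq:R}
P(u)\ge\frac2\al\,T(u)+1\qquad\text{if }u\in X\text{ and }T(u)\ge R.
\end{equation}
We now follow $\Phi$ by a dilation which acts only when $T>R$:
\[
\Psi(u)=\tau(\Phi(u))*\Phi(u),\qquad\text{where}\quad
\tau(v)=\big(1+(T(v)-R)^+\big)^{1/\al}.
\]

\begin{lem}\label{lem:Psi}
$\Psi$ maps $X$ continuously into itself, and for $u\in X$
\begin{equation}\label{eq:Lyap}
J(\Psi(u))\le J(u)-T(u-\Phi(u))-\big(T(\Phi(u))-R\big)^+.
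\end{equation}
\end{lem}

\begin{proof}
Continuity follows from Lemma~\ref{lem:Phi}, so only \eqref{eq:Lyap} needs a proof.
By \eqref{eq:descent} we have $v=\Phi(u)\in X$. If $T(v)\le R$, then $\Psi(u)=v$ and
\eqref{eq:Lyap} is \eqref{eq:descent}. Otherwise $t=\tau(v)>1$. Using
\eqref{eq:scaling}, Bernoulli's inequality $t^2-1\le\frac2\al(t^\al-1)$ and
\eqref{eq:R}, we find
\[
J(t*v)-J(v)\le(t^2-1)T(v)-(t^\al-1)P(v)\le-(t^\al-1)=-(T(v)-R).
\]
Adding \eqref{eq:descent} gives \eqref{eq:Lyap}.
\end{proof}

\begin{lem}\label{lem:trap}
There is $\eta\in(0,1]$ such that the open set $W=\{u\in X:P(u)<\eta\}$ is bounded
and satisfies $\Psi(W)\subset W$.
\end{lem}

\begin{proof}
By \eqref{eq:R} we have $T<R$ on $W$ for every $\eta\le1$. Let $u\in W$ and
$v=\Phi(u)$. Then $u$ and $v$ lie in a bounded set which does not depend on $\eta$,
and neither do the constants below. From $M_u(v)\le M_u(v_1,0)$ and Young's
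inequality we get, for any $\eps>0$,
\[
\frac12|\nabla v_2|_2^2\le\sum_{j=2}^3\mu_j\int_{\R^N}h_j(u)^{p_j-1}h_j(v)
 \le\eps P(v)+C_\eps P(u).
\]
Lemma~\ref{lem:est}~b) gives $P(v)\le C|\nabla v_2|_2^\ga\le C'|\nabla v_2|_2^2$.
Taking $\eps=\frac1{4C'}$, we obtain $|\nabla v_2|_2^2\le4C_\eps P(u)$, and then
\[
P(v)\le C''P(u)^{\ga/2}.
\]
Since $\ga>2$, it follows that $P(v)\le P(u)$ if $\eta$ is small enough. As $v\in X$,
this means $v\in W$. In particular $T(v)<R$, so $\Psi(u)=v\in W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Because $\al_1<2$, \eqref{eq:scaling} provides a nonnegative $w_1\in S(a_1)$ with
$J(w_1,0)<0$. By the definition of $m$ there is $w_2\in S(a_2)$ with
\[
J(w_1,0)+\sup_{t\ge0}J(0,t*w_2)<m,
\]
and we may replace $w_2$ by $|w_2|$. Consider the continuous curve
$c(t)=(w_1,t*w_2)$, $t\ge0$. Since $J(c(t))\le J(w_1,0)+J(0,t*w_2)$, it lies in $X$,
and $J(c(t))\to-\infty$ as $t\to\infty$. Moreover $c(0)=(w_1,0)\in W$. The number
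$\ell=\inf_WJ$ is finite because $W$ is bounded. The sets
\begin{align*}
A&=\{t\ge0:\ \Psi^n(c(t))\in W\text{ for some }n\ge0\},\\
B&=\{t\ge0:\ J(\Psi^n(c(t)))<\ell\text{ for some }n\ge0\}
\end{align*}
are nonempty and open in $[0,\infty)$. They are disjoint, since $\Psi(W)\subset W$
and $J$ does not increase along orbits. Hence some $t_0\ge0$ belongs to neither of
them. Its orbit $u^n=\Psi^n(c(t_0))$ satisfies
\[
P(u^n)\ge\eta\quad\text{and}\quad\ell\le J(u^n)\le J(u^0)<m\qquad\text{for all }n.
\]
Summing \eqref{eq:Lyap} over the orbit shows that
\[
T(u^n-\Phi(u^n))\to0\qquad\text{and}\qquad\limsup_{n\to\infty}T(\Phi(u^n))\le R.
\]
Thus $(u^n)$ is bounded, and $u^n\weakto u\in D$ along a subsequence. Along this
subsequence $\Phi(u^n)\to\Phi(u)$ by Lemma~\ref{lem:Phi}, hence also
$u^n\to\Phi(u)$. We conclude that
\[
\Phi(u)=u,\qquad P(u)\ge\eta,\qquad J(u)<m.
\]

From $P(u)>0$ we get $u_2\ne0$. Suppose that $u_1=0$. By Lemma~\ref{lem:fixed},
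$u_2\in S(a_2)$ then solves $-\De u_2=\la_2u_2+\mu_2u_2^{p_2-1}$ with $\la_2<0$, and
(F3) reads $2T(u)=\al_2G_2(u)$. So the function
$t\mapsto J(0,t*u_2)=t^2T(u)-t^{\al_2}G_2(u)$ attains its maximum at $t=1$. This
gives $J(u)\ge m$, a contradiction. Both components of $u$ are therefore nonzero,
and the theorem follows from Lemma~\ref{lem:fixed}.
\end{proof}

\begin{remark}
The solution is classical, also for $r_1\le1$. Indeed, since $r_2>2$ and
$p_2,p_3<2^*$, the second equation has the form $-\De u_2=Vu_2$ with
$V\in L^s_{loc}$ for some $s>\frac N2$. So $u_2$ is locally bounded. As $u_1$ is
locally bounded away from $0$, the same argument now applies to the first equation,
and Schauder theory gives smoothness.
\end{remark}

\begin{remark}
One has $m=m_{p_2}^{\mu_2}(a_2)$, and the two scalar ground states are admissible
choices for $w_1,w_2$; see \cite[Lemma~3.1]{JeZhZh}. With this choice the proof gives
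$J(u)\le m_{p_1}^{\mu_1}(a_1)+m_{p_2}^{\mu_2}(a_2)$. Under \eqref{eq:level} we thus
get a solution of negative energy, as in \cite{BaJe}. We do not claim that it lies
at the minimax level constructed there.
\end{remark}

\end{document}
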